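\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\typ}{\mathsf{typ}}
\newcommand{\Info}{\mathsf{Info}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\PL}{P_{\mathsf L}}
\newcommand{\PR}{P_{\mathsf R}}
\newcommand{\Sync}{\mathsf{Sync}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\Block}{\mathsf{Block}}
\newcommand{\pad}{\mathsf{pad}}
\newcommand{\old}{\mathsf{old}}
\newcommand{\nw}{\mathsf{new}}
\newcommand{\sh}{\mathsf{shared}}
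\newcommand{\score}{\mathsf{score}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\shift}{\mathsf{shift}}
\newcommand{\guess}{\mathsf{guess}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Center String Lower Bound under Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A center of $k$ strings is a string whose largest edit distance to the inputs is as small as possible.
It is a standard notion of consensus for biological sequences.
For fixed $k$ and strings of length at most $n$, dynamic programming finds a center in $O(n^{2k})$ time.
The best lower bound, due to Hoppenworth et al.~\cite{HBGT20}, is $n^{k-o(1)}$, and they asked which of the two bounds is the right one.
We show that the exponent is $2k-O(1)$, under a satisfiability hypothesis.
For every $k\ge3$ and $\eps>0$, an $O(n^{2k-2-\eps})$-time algorithm would give an exponential speedup for the satisfiability of nondeterministic branching programs, and in particular of CNF formulas of unbounded width.
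Moreover, a combinatorial $O(n^{2k-1-\eps})$-time algorithm would refute the combinatorial clique hypothesis, which matches an $O(n^{2k-1})$-time dynamic program.
Both lower bounds hold over an alphabet of size $4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\ED$ denote the edit (Levenshtein) distance.
A \emph{center} of strings $x_1,\ldots,x_k$ is a string $s$ that minimizes $\max_i\ED(s,x_i)$, and this minimum is their \emph{radius}.
A \emph{median} minimizes $\sum_i\ED(s,x_i)$ instead.
These are the two basic ways to summarize related sequences by a single consensus, and both are used in computational biology and pattern recognition.

Both problems are NP-hard when $k$ is part of the input~\cite{HC00,NR05}.
We consider a fixed $k$ and strings of length at most $n$.
In 1975, Sankoff~\cite{Sankoff75} showed how to find a median in $O(n^k)$ time.
For the center, the best published bound is the $O(n^{2k})$ of Nicolas and Rivals~\cite{NR05}; the extra factor is the price of tracking each distance separately.
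In 2020, Hoppenworth, Bentley, Gibney and Thankachan~\cite{HBGT20} showed that an $O(n^{k-\eps})$-time algorithm for either problem, over an alphabet of size $O(k)$, refutes the Strong Exponential Time Hypothesis (SETH).
Ganesh, Kociumaka, Lincoln and Saha~\cite{GKLS22} later studied compressed and approximate versions, but the exponent of the exact center problem remained between $k$ and $2k$.
Hoppenworth et al.\ left the following question open.

\begin{problem}\label{prob:main}
Can a center of $k$ strings be found in $O(n^k)$ time, like a median, or can one rule out $O(n^{2k-\eps})$ time?
\end{problem}

We show that the answer is neither, and that the truth is close to the second option.
A routine refinement of the dynamic program, included in Appendix~\ref{app:upper}, saves one factor of $n$.

\begin{proposition}\label{prop:upper}
For every fixed $k\ge2$, a center of $k$ strings can be found in $O(n^{2k-1})$ time.
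\end{proposition}

Our main result is that at most one more factor of $n$ can be saved.
The Exponential Time Hypothesis, and with it SETH, was recently refuted~\cite{Ope26}; see~\cite{Fischer26} for an account.
We therefore do not reduce from SAT with bounded clause width.
We use a weak form of the branching program hypothesis of Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW16}, which to our knowledge remains open.

\begin{hypothesis}\label{hyp:bp}
There are no $\eps,\delta>0$ such that the satisfiability of nondeterministic branching programs with $\nu$ variables and at most $2^{\delta\nu}$ nodes can be decided in $O(2^{(1-\eps)\nu})$ time.
\end{hypothesis}

If the hypothesis fails, then the same speedup holds for CNF formulas of unbounded width, and for all De Morgan formulas, of size $2^{o(\nu)}$.

\begin{theorem}\label{thm:bp}
Let $k\ge3$ and $\eps>0$.
If the radius of $k$ strings over an alphabet of size $4$ can be computed in $O(n^{2k-2-\eps})$ time, then Hypothesis~\ref{hyp:bp} is false.
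\end{theorem}

The remaining factor of $n$ is needed for detecting cliques.

\begin{theorem}\label{thm:clique}
Let $k\ge3$ and $0<\eps<1$.
If the radius of $k$ strings over an alphabet of size $4$ can be computed in $O(n^{2k-1-\eps})$ time, then for every sufficiently large multiple $K$ of $2k-1$, a $K$-clique in an $N$-vertex graph can be detected in $O(N^{(1-\eps/(4k))K})$ time.
The reduction only writes down $k$ strings and makes one call to the algorithm.
\end{theorem}

The combinatorial clique hypothesis (see~\cite{ABV15clique}) asserts that no such speedup is possible for \emph{combinatorial} algorithms, an informal class that excludes fast matrix multiplication and similar algebraic methods.
Under this hypothesis, the optimal exponent for combinatorial algorithms is exactly $2k-1$.
Cliques do have faster algebraic algorithms~\cite{NP85}, so for unrestricted algorithms we only locate the exponent in $[2k-2,\,2k-1]$.
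The condition $k\ge3$ is natural, as the radius of two strings is $\lceil\ED(x_1,x_2)/2\rceil$ and takes $O(n^2)$ time.
Our alphabet has the size of the DNA alphabet for every $k$.

The gadgets of the reduction resemble, and take their names from, those in the hairpin completion lower bound of Boneh, Fried, Golan and Kraus~\cite{BFGK24}.
They encode symbols by run lengths, and use \emph{synchronizer} and \emph{protector} gadgets to split an optimal solution into phases.
They calibrate the phases so that a match saves the same amount for every symbol.
The cost is then an affine function of the symbol counts, plus the quantity they want, and they subtract the counts.
Our calibration is similar, but we keep the counts and compute with them.
A weighted sum of the $k$ distances does not depend on the symbols, while the individual distances form $k-1$ counters.

We use two further known ideas.
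Padding that pays for skipped gadgets appears in the LCS lower bounds of~\cite{ABV15,BK15}.
Checking equality of many values through one sum, by Behrend's convexity argument~\cite{Behrend46}, is how Abboud, Bringmann, Hermelin and Shabtay~\cite{ABHS22} proved lower bounds for Subset Sum and bicriteria paths.
Section~\ref{sec:reduction} presents the reduction, and Section~\ref{sec:intuition} explains informally why it works.

\section{Preliminaries}\label{sec:prelim}

We write $[i..j]=\{i,\ldots,j\}$ and $[j]=[1..j]$.
The value $\ind{C}$ is $1$ if the condition $C$ holds and $0$ otherwise.
Concatenation is denoted by $\cdot$ and $\bigodot$.
A \emph{run} is a maximal substring of equal letters.
Throughout, $h=k-1\ge2$, and constants hidden by $O(\cdot)$ may depend on $k$ and on the constant $\kappa$ introduced below.
The \emph{family} of an index $i\in[h]$ is $f(i)=\min\{i,2\}$.
For $f\in\{1,2\}$, the other family is $\bar f=3-f$.

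\paragraph{Edit Distance.}
A \emph{matching} $M$ between strings $s$ and $x$ is a sequence of pairs of positions, increasing in both coordinates, such that each pair holds two equal letters.
These two letters are \emph{partners}.
The pairs cut each string into $|M|+1$ possibly empty \emph{gaps} of unmatched letters.
The distance $\ED(s,x)$ is the minimum, over all matchings, of the sum over corresponding gaps of the larger of their two lengths.
This gives the following.

\begin{fact}\label{fact:ed}
If $\ED(s,x)\le d$, then some matching leaves at most $d$ unmatched letters in each of $s$ and $x$.
If no gap of $s$ in a matching $M$ is longer than the corresponding gap of $x$, then $\ED(s,x)\le|x|-|M|$.
\end{fact}

\paragraph{Branching Programs.}
A \emph{nondeterministic branching program} is a directed acyclic graph with a start node and an accepting sink.
Every non-sink node is labeled by a Boolean variable, and each of its outgoing edges is labeled $0$ or $1$.
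An assignment satisfies the program if it agrees with some path from the start to the accepting sink.

We also use \emph{oblivious programs} over a domain of size $N$.
Here both the variables and the states take values in $[0..N-1]$.
The program has a start state, an accepting state and $L$ layers.
Layer $t$ queries one variable and has a transition set $\mathcal R_t\subseteq[0..N-1]^3$.
An assignment satisfies the program if there are states $a_0,\ldots,a_L$, leading from the start state to the accepting state, such that $(a_{t-1},\xi_t,a_t)\in\mathcal R_t$ for all $t$, where $\xi_t$ is the value of the variable queried by layer $t$.

\paragraph{Guided Subsequence.}
Our reduction starts from the following problem.

\begin{definition}[Guided Subsequence]\label{def:gs}
An instance $\mathcal I$ consists of:
\begin{itemize}
\item a set of symbols $[q]$, each symbol $\gamma$ having a \emph{label} $\lab(\gamma)\in[q]$ and a \emph{type} $\typ(\gamma)\in[0..h]$;
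\item nonempty \emph{texts} $T_1,\ldots,T_h$ over $[q]$, and a nonempty \emph{guide} $\theta_1,\ldots,\theta_m\in[q]$;
\item \emph{jump bounds} $g_{f,t}\in[g]$ for $f\in\{1,2\}$ and $t\in[m-1]$;
\item nonnegative integer \emph{targets} $c_1,\ldots,c_h$ with sum at most $m$.
\end{itemize}
A \emph{solution} is a sequence of symbols $\gamma_1,\ldots,\gamma_m$ with $\lab(\gamma_t)=\theta_t$ such that, for every $i\in[h]$:
\begin{enumerate}
\item exactly $c_i$ of the $\gamma_t$ have type $i$;
\item there are positions $1=p_1<\cdots<p_m=|T_i|$ with $T_i[p_t]=\gamma_t$ and $p_{t+1}-p_t\le g_{f(i),t}$.
\end{enumerate}
The \emph{size} of the instance is $\|\mathcal I\|=q^2g\,(m+\sum_i|T_i|)$.
\end{definition}

The next lemma is proved in Appendices~\ref{app:registers} and~\ref{app:simulation}.

\begin{lemma}[Hardness of Guided Subsequence]\label{lem:gs}
Let $C=40h+33$ and fix an integer $\kappa\ge1$.
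Each of the following problems reduces in $O(N^{\kappa+C})$ time to one Guided Subsequence instance of size $O(N^{\kappa+C})$:
\begin{enumerate}
\item satisfiability of an oblivious program with $2h\kappa$ variables, domain size $N$ and at most $N^{1/(\kappa+2)}$ layers;
\item detection of a clique of size $(2h+1)\kappa$ in a graph with $N$ vertices.
\end{enumerate}
\end{lemma}

\section{The Reduction}\label{sec:reduction}

Given an instance $\mathcal I$, we construct strings $x_1,\ldots,x_h$ and $y$ over $\{0,1,\#_1,\#_2\}$, and an integer $d$.
The string $x_i$ encodes the text $T_i$, and $y$ encodes the guide.
Set
\[
R=4h,\quad \Lambda=R(q+1)+3,\quad A=2h\Lambda,\quad E=A(q+3),\quad Z=E+\Lambda+1,\quad W=3Z,\quad J=2Wg.
\]
There are three kinds of basic gadgets.
\begin{itemize}
\item The \emph{information} gadget of a symbol $\gamma$ is $\Info(\gamma)=0^{\ii_0(\gamma)}1^{\ii_1(\gamma)}$, where
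\[
\ii_0(\gamma)=R\gamma\qquad\text{and}\qquad\ii_1(\gamma)=R(q+1-\gamma)+3\cdot\ind{\typ(\gamma)=0}.
\]
Its length is $\Lambda-3+3\cdot\ind{\typ(\gamma)=0}$.
\item The \emph{protectors} of a label $\theta$ are $\PL(\theta)=1^A0^{A\theta}$ and $\PR(\theta)=1^{A(q+1-\theta)}0^A$. Their total length is $E$.
\item The \emph{synchronizer} of a family $f$ is $\Sync_f=\#_f^W$.
\end{itemize}
From these we form \emph{blocks}, \emph{slots}, \emph{separators} and \emph{pads}, respectively:
\begin{align*}
\Block_i(\gamma)&=\PL(\lab(\gamma))\cdot\Info(\gamma)\cdot\PR(\lab(\gamma))\cdot1^{\ind{\typ(\gamma)=i}},
&Q_t&=\PL(\theta_t)\cdot\PR(\theta_t)\cdot1,\\
\Sep_f&=\#_{\bar f}^J\cdot\Sync_f\cdot\#_{\bar f}^J,
&G_{f,t}&=\Sync_f^{\,g_{f,t}},
\end{align*}
where $g_{1,0}=g_{2,0}=1$.
A slot has length $E+1$ and five runs.
A block has length at most $Z$, and it has four or five runs; we regard its fifth run as empty in the former case.
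Writing $f=f(i)$, let
\[
y=\bigodot_{t=1}^m\bigl(G_{1,t-1}\cdot G_{2,t-1}\cdot Q_t\bigr)
\qquad\text{and}\qquad
\hat x_i=\Bigl(\bigodot_{p=1}^{|T_i|}\Sep_f\cdot\Block_i(T_i[p])\Bigr)\cdot\#_{\bar f}.
\]

It remains to give all the strings a common radius.
Let $\pad_f$ be the number of letters $\#_f$ in $y$, and let $c_0=m-\sum_{i\in[h]}c_i$.
Define
\begin{align*}
U&=m(\Lambda-3)+3c_0, & \ell_i&=W|T_i|+\pad_{\bar f(i)}+mE+c_i+U,\\
d&=\max\{U,\ \max_i(|\hat x_i|-\ell_i)\}, & D&=d-U,
\end{align*}
and finally
\[
x_i=1^D\cdot\hat x_i\cdot\#_{\bar f(i)}^{\,d+\ell_i-|\hat x_i|}.
\]
Thus $|x_i|=D+\ell_i+d$.
In $x_i$, the letters $\#_{f(i)}$ occur only in synchronizers.
We call its letters $\#_{\bar f(i)}$ \emph{filler}.
We refer to the prefix $1^D$ as block $0$, and to the block of $T_i[p]$ as block $p$, so that consecutive blocks have exactly one synchronizer between them.

Since $W=O(q^2)$ and $J=O(q^2g)$, all the strings have length $O(\|\mathcal I\|)$ and can be written in that time.
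Sections~\ref{sec:well}--\ref{sec:correctness} prove the following.

\begin{lemma}[Reduction Correctness]\label{lem:reduction}
The radius of $x_1,\ldots,x_h,y$ is at most $d$ if and only if $\mathcal I$ has a solution.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:bp} and~\ref{thm:clique}]
We may assume $\eps<1$.
Let $\eps'=\eps/(4k)$ and take any integer $\kappa\ge4kC/\eps$.
For $j\in\{2h,2h+1\}$ we have
\[
(\kappa+C)(j-\eps)\le j\kappa-\eps\kappa/2\le(1-\eps')j\kappa.
\]
By Lemmas~\ref{lem:gs} and~\ref{lem:reduction}, an $O(n^{j-\eps})$-time algorithm for the radius therefore solves the corresponding problem of Lemma~\ref{lem:gs} in $O(N^{(1-\eps')j\kappa})$ time.
For $j=2h+1=2k-1$, this is Theorem~\ref{thm:clique}.

For $j=2h=2k-2$, let $K=2h\kappa$ and $\delta=1/(K(\kappa+2))$.
Consider a branching program with $\nu$ variables and at most $2^{\delta\nu}$ nodes.
Pack its variables into $K$ variables over a domain of size $N=2^{\lceil\nu/K\rceil}$, and use its nodes as states.
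Create one layer for each non-sink node $a$, in topological order.
The layer queries the packed variable containing the label of $a$.
It lets the state $a$ follow any edge that agrees with the queried value, and it leaves every other state unchanged.
This is an equivalent oblivious program with at most $2^{\delta\nu}\le N^{1/(\kappa+2)}$ layers.
Its satisfiability is decided in $O(N^{(1-\eps')K})=O(2^{(1-\eps')\nu})$ time.
\end{proof}

\subsection{Intuition for the Reduction}\label{sec:intuition}

The intended center is $y$ with the prefix $1^D$ added and with one information gadget inserted in the middle of each slot.
Each $x_i$ matches one of its blocks to each slot.
It skips the blocks in between by matching their synchronizers to a pad, so the pad enforces the jump bound.
The filler makes $x_i$ locally longer than the center, and so $\ED(s,x_i)$ is $|x_i|$ minus the number of matches.

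Give weight $1$ to the distance from each $x_i$, and weight $h-\frac13$ to the distance from $y$.
Inserting a letter into $y$ then gains $\frac13$ if all of $x_1,\ldots,x_h$ can use it, and loses otherwise.
This is why the texts must agree on the symbol of each slot.
The protectors check its label, and they prevent a block from being used outside its slot.

A symbol of type $i\ge1$ gives $x_i$ one additional match, namely the last letter of the slot.
A symbol of type $0$ has three additional inserted letters, which are worth exactly as much.
Hence all correct phases have the same weighted value, and any deviation has a smaller one.
The radius $d$ leaves no slack in the weighted sum.
It follows that every phase is correct and that all $k$ distance constraints are tight, which fixes the number of symbols of each type.

The exponent $2h$ comes from two kinds of memory.
The position in each of the $h$ texts, relative to the guide, holds about $\log n$ bits, and so does each of the $h$ counts.
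Appendix~\ref{app:simulation} stores half of an assignment in each kind.
For cliques, another $\log n$ bits are encoded by the moment at which $T_1$ starts to be read at a higher speed.

\section{Well-Behaved Centers}\label{sec:well}

In this section and the next, $s$ is any string within distance $d$ of each of $x_1,\ldots,x_h,y$.
Using Fact~\ref{fact:ed}, fix matchings $M_1,\ldots,M_h,M_y$ between $s$ and these strings, each leaving at most $d$ letters unmatched on either side.

A letter of $s$ is \emph{old} if $M_y$ matches it, and \emph{new} otherwise.
A new letter is \emph{shared} if all of $M_1,\ldots,M_h$ match it.
Let $\nw$ and $\sh$ be the numbers of new and shared letters, and let $\old_i$ be the number of old letters matched by $M_i$.
Cut $s$ into consecutive, possibly empty, pieces
\[
s=\bigodot_{t=1}^m\bigl(\tilde G_{1,t-1}\cdot\tilde G_{2,t-1}\cdot\tilde Q_t\bigr)
\]
so that each old letter lies in the piece corresponding to the pad or slot that contains its partner in $y$.

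\begin{definition}[Well-Behaved Phase]\label{def:well}
Phase $t\in[m]$ is \emph{well-behaved} if there is a symbol $\gamma$ with $\lab(\gamma)=\theta_t$ such that, for every $i\in[h]$:
\begin{itemize}
\item for some $p$ with $T_i[p]=\gamma$, every letter of block $p$ of $x_i$ has a partner in $\tilde Q_t$;
\item $M_i$ matches exactly $E+\ind{\typ(\gamma)=i}$ old letters of $\tilde Q_t$.
\end{itemize}
\end{definition}

The goal of this section is the following lemma.

\begin{lemma}[Every Center is Well-Behaved]\label{lem:well}
Every phase $t\in[m]$ is well-behaved, and $\nw=\sh=d$.
Moreover, for every $i\in[h]$, we have $|M_i|=D+\ell_i$, every synchronizer letter of $x_i$ has an old partner, and exactly $\pad_{\bar f(i)}$ filler letters of $x_i$ have old partners.
\end{lemma}

We prove it by bounding one quantity from both sides.
Let
\[
\score=\sum_{i\in[h]}\old_i+\frac{\sh}{3},\qquad
\Psi=\frac D3+\sum_{i\in[h]}\bigl(W|T_i|+\pad_{\bar f(i)}\bigr),\qquad
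V=hE+\frac\Lambda3.
\]

\subsection{The Score of a Center}

\begin{lemma}\label{lem:lower}
We have $\score\ge\Psi+mV$.
Equality implies $\nw=\sh=d$ and $|M_i|=D+\ell_i$ for all $i$.
\end{lemma}
\begin{proof}
By the choice of the matchings, $|M_i|\ge|x_i|-d=D+\ell_i$ and $\sh\le\nw\le d$.
A new letter that is not shared is matched by at most $h-1$ of the $M_i$, so
$\sum_i|M_i|\le\sum_i\old_i+(h-1)\nw+\sh$.
Therefore
\[
\score\ge\sum_i|M_i|-(h-1)\nw-\tfrac23\sh\ge hD+\sum_i\ell_i-\bigl(h-\tfrac13\bigr)d.
\]
Substituting $d=D+U$ and the definition of $\ell_i$, the right-hand side becomes $\Psi+hmE+\sum_{i\in[h]}c_i+U/3$.
Since $U/3=m\Lambda/3-m+c_0$, this is $\Psi+mV$.
Equality forces $\sh=d$ and equality in each bound on $|M_i|$.
\end{proof}

\subsection{Splitting the Score into Phases}

Call a shared letter \emph{early} if its partner in some $x_i$ lies in block $0$.
Call it \emph{ordinary} if it is a $0$ or a $1$ and is not early.

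\begin{observation}\label{obs:early}
There are at most $D$ early letters.
\end{observation}
\begin{proof}
For each $i$, the shared letters with a partner in block $0$ of $x_i$ form an initial segment, of length at most $D$, of the sequence of all shared letters.
The union of these segments is the longest of them.
\end{proof}

For $t\in[0..m]$, \emph{zone $t$} of family $1$ is $\tilde G_{2,t-1}\tilde Q_t$, and zone $t$ of family $2$ is $\tilde Q_t\tilde G_{1,t}$.
Undefined pieces are taken to be empty.
The zones of family $f$ are disjoint and contain no old $\#_f$.
Every pad piece lies in a zone of one of the two families, and zone $0$ of each family is a prefix of $s$.
For $i\in[h]$ and $t\in[0..m]$, we count three sets of letters:
\begin{itemize}
\item $e_{i,t}$ is the number of old letters of $\tilde Q_t$ that are matched by $M_i$;
\item $u_t$ is the number of ordinary letters in $\tilde Q_t$;
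\item $v_{i,t}$ is the number of ordinary letters in zone $t$ of family $f(i)$ outside $\tilde Q_t$. We call them \emph{strays}.
\end{itemize}
These letters are \emph{relevant} to $(i,t)$.
They are all binary, so their partners in $x_i$ lie in blocks.
For $t\ge1$, let $r_{i,t}$ be the number of synchronizers of $x_i$ between the first and the last of these partners.
For $t=0$, let it be the number of synchronizers before the last partner.
If there are no relevant letters, let $r_{i,t}=0$.
The \emph{value} of phase $t$ is
\[
\val_t=\frac{u_t}3+\sum_{i\in[h]}\Bigl(e_{i,t}+\frac{v_{i,t}}3-2Z\,r_{i,t}\Bigr).
\]

\begin{lemma}\label{lem:upper}
We have $\score\le\Psi+\sum_{t=0}^m\val_t$.
If equality holds and all $r_{i,t}$ are zero, then in each $x_i$ every synchronizer letter has an old partner, and exactly $\pad_{\bar f(i)}$ filler letters have old partners.
\end{lemma}
\begin{proof}
We bound the contribution of each kind of letter to the score.
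Early letters contribute at most $D/3$.
Every ordinary letter is counted by some $u_t$ or some $v_{i,t}$, so ordinary letters contribute at most $\sum_t(u_t+\sum_iv_{i,t})/3$.
Old binary letters contribute $\sum_{i,t}e_{i,t}$.
Old letters matched to filler contribute at most $\sum_i\pad_{\bar f(i)}$.

What remains are old letters matched to synchronizers, and shared letters $\#_f$.
The partner of a shared $\#_f$ in $x_f$ is a synchronizer letter.
Give each synchronizer letter of each $x_i$ weight $1$ if its partner is old, weight $\frac13$ if its partner is shared, and weight $0$ otherwise.
The remaining contribution is at most the total weight.

Consider a synchronizer counted by $r_{i,t}$.
Since $M_i$ is increasing, any partner of its letters lies in zone $t$ of family $f(i)$, which has no old $\#_{f(i)}$.
So this synchronizer has weight at most $W/3=W-2Z$.
The zones of a family are disjoint, so no synchronizer is counted for two values of $t$.
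Hence the total weight in $x_i$ is at most $W|T_i|-2Z\sum_tr_{i,t}$.
Adding up all the bounds proves the inequality.
In the case of equality each of them is tight, which gives the second statement.
\end{proof}

The following bound on a single phase is proved in Section~\ref{sec:value}.

\begin{lemma}[Value of a Phase]\label{lem:phase}
We have $\val_0\le0$, and $\val_t\le V$ for $t\in[m]$.
If the bound for $t$ is attained, then $r_{i,t}=0$ for all $i$, and, when $t\ge1$, phase $t$ is well-behaved.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:well}]
Lemmas~\ref{lem:lower}, \ref{lem:upper} and~\ref{lem:phase} give
$\Psi+mV\le\score\le\Psi+\sum_t\val_t\le\Psi+mV$.
So all three lemmas hold with equality, and their equality statements together are the claim.
\end{proof}

\section{Value of a Phase}\label{sec:value}

We now prove Lemma~\ref{lem:phase}.
In phase $0$ we have $e_{i,0}=u_0=0$.
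The strays are not early, so their partners lie in blocks $1,\ldots,r_{i,0}$, and $v_{i,0}\le Zr_{i,0}$.
Thus $\val_0\le0$, with equality only if all $r_{i,0}$ are zero.

Fix $t\in[m]$, and omit it from $e_{i,t}$, $u_t$, $v_{i,t}$ and $r_{i,t}$.
We say that $i$ is \emph{aligned} if $r_i=0$ and $e_i>E+1-A/2$.
We first consider phases in which some index is not aligned.

\begin{lemma}[Misaligned Phase]\label{lem:misaligned}
If some $i\in[h]$ is not aligned, then $\val_t<V$.
\end{lemma}
\begin{proof}
Let $\sigma_i=e_i+(v_i+u)/3-2Zr_i$, so that $\val_t\le\sum_i\sigma_i$.
The partners of the letters relevant to $(i,t)$ lie in at most $r_i+1$ blocks.
Each block contains at most $Z$ of them.
This includes block $0$, which contains only partners of old letters, and so at most $E+1$ of them.
Hence $e_i+v_i+u\le(r_i+1)Z$.

If $r_i\ge1$, then $\sigma_i\le(r_i+1)Z-2Zr_i\le0$.
If $r_i=0$, then $\sigma_i\le(Z+2e_i)/3$.
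As $e_i\le E+1$, every index satisfies $\sigma_i\le E+1+\Lambda/3$.
An index that is not aligned satisfies $\sigma_i\le E+1+\Lambda/3-A/3$, because this bound is positive and so also covers $r_i\ge1$.
Using $A=2h\Lambda$ and $\Lambda>3$, we get
\[
\val_t\le h(E+1+\Lambda/3)-A/3=hE+h(1-\Lambda/3)<V.\qedhere
\]
\end{proof}

For an aligned index, the protectors force the slot and the block to be matched run by run.

\begin{lemma}[Aligned Index]\label{lem:aligned}
Let $i$ be aligned.
The partners of the letters relevant to $(i,t)$ lie in one block, which encodes a symbol $\gamma_i$ with $\lab(\gamma_i)=\theta_t$.
Moreover, there are integers $\lambda_i^0,\lambda_i^1\ge0$ such that:
\begin{enumerate}
\item $e_i=E+\ind{\typ(\gamma_i)=i}-\lambda_i^0-\lambda_i^1$;
\item $v_i\le\lambda_i^0+\lambda_i^1$;
\item for $b\in\{0,1\}$, at most $\ii_b(\gamma_i)+\lambda_i^b$ ordinary letters of $\tilde Q_t$ are equal to $b$.
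\end{enumerate}
\end{lemma}
\begin{proof}
The partners lie in one block because $r_i=0$.
Say that a letter of the slot $Q_t$ is \emph{used} if it has a partner in $s$ and $M_i$ matches that partner.
The used letters are thereby matched, in order, into the block.
Fewer than $A/2$ letters of $Q_t$ are unused, so each of its first four runs has a used letter.
In particular the block contains a $0$, so it is not block $0$, and it encodes some symbol $\gamma_i$.

One used letter from each of these four runs spells $1010$.
Every occurrence of $1010$ as a subsequence of a block takes one letter from each of its first four runs.
Thus, for $j\le4$, every used letter of run $j$ of the slot is matched into run $j$ of the block.
The last letter of the slot, if used, is matched into run $5$.
If $\lab(\gamma_i)\ne\theta_t$, then run $2$ or run $3$ of the block is shorter than the same run of the slot by at least $A-\Lambda\ge A/2$.
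That would leave too many letters unused, so $\lab(\gamma_i)=\theta_t$.

For $j\le4$, let $\mu_j$ be the number of unused letters in run $j$ of the slot.
Let $\mu_5$ be the number of letters in run $5$ of the block that are not matched to a used letter.
Set $\lambda_i^0=\mu_2+\mu_4$ and $\lambda_i^1=\mu_1+\mu_3+\mu_5$.
The first statement follows.
The numbers of letters in the five runs of the block that are not matched to used letters are
\[
\mu_1,\qquad \mu_2+\ii_0(\gamma_i),\qquad\mu_3+\ii_1(\gamma_i),\qquad\mu_4,\qquad\mu_5.
\]
The partners of the relevant ordinary letters are among these, which gives the third statement.

If $f(i)=1$, the strays precede $\tilde Q_t$, so their partners precede a letter of run $1$, and $v_i\le\mu_1$.
If $f(i)=2$, the strays follow $\tilde Q_t$, so their partners follow a letter of run $4$, and $v_i\le\mu_4+\mu_5$.
This gives the second statement.
\end{proof}

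The last case is where the calibration is used.
Together with Lemma~\ref{lem:misaligned}, it completes the proof of Lemma~\ref{lem:phase}.

\begin{lemma}[Aligned Phase]\label{lem:agree}
If every $i\in[h]$ is aligned, then $\val_t\le V$, with equality only if phase $t$ is well-behaved.
\end{lemma}
\begin{proof}
In the notation of Lemma~\ref{lem:aligned}, let $\lambda=\sum_i(\lambda_i^0+\lambda_i^1)$, $\gamma=\min_i\gamma_i$ and $\gamma'=\max_i\gamma_i$.
Bound the ordinary zeros using a text with symbol $\gamma$, and the ordinary ones using a text with symbol $\gamma'$.
This gives $u\le\ii_0(\gamma)+\ii_1(\gamma')+\lambda$.
We also have $\sum_iv_i\le\lambda$, and therefore
\[
\val_t\le hE+\sum_{i\in[h]}\ind{\typ(\gamma_i)=i}+\frac{\ii_0(\gamma)+\ii_1(\gamma')}3-\frac\lambda3.
\]

\paragraph{Case 1: $\gamma<\gamma'$.}
Then $\ii_0(\gamma)+\ii_1(\gamma')\le\Lambda-R$, so $\val_t\le hE+h+(\Lambda-4h)/3<V$.

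\paragraph{Case 2: $\gamma=\gamma'$.}
The two middle terms add up to
\[
\ind{\typ(\gamma)\ne0}+\frac{\Lambda-3}3+\ind{\typ(\gamma)=0}=\frac\Lambda3,
\]
whatever the type of $\gamma$ is.
Hence $\val_t\le V-\lambda/3$.
Equality forces $\lambda=0$ and $u=|\Info(\gamma)|$.
Then $e_i=E+\ind{\typ(\gamma)=i}$ and $e_i+u=|\Block_i(\gamma)|$ for every $i$, so each block is matched entirely into $\tilde Q_t$.
\end{proof}

\section{Correctness}\label{sec:correctness}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We prove the two directions separately.

\paragraph{From a solution to a center.}
Let $\gamma_1,\ldots,\gamma_m$ be a solution, and let
\[
s=1^D\cdot\bigodot_{t=1}^m\bigl(G_{1,t-1}\cdot G_{2,t-1}\cdot\PL(\theta_t)\cdot\Info(\gamma_t)\cdot\PR(\theta_t)\cdot1\bigr).
\]
Exactly $c_0$ of the symbols have type $0$, so the information gadgets have total length $U$.
Thus $s$ arises from $y$ by $D+U=d$ insertions.

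Fix $i$, let $f=f(i)$, and let $p_1,\ldots,p_m$ be the positions of the solution in $T_i$.
Put $p_0=0$.
Match the two prefixes $1^D$.
For each $t$, match block $p_t$ of $x_i$ to the copy of it that begins at $\PL(\theta_t)$ in $s$.
Between blocks $p_{t-1}$ and $p_t$ there are $p_t-p_{t-1}\le g_{f,t-1}$ synchronizers.
Match them to a prefix of $G_{f,t-1}$.
Match the other pad, $G_{\bar f,t-1}$, to the end of a run of filler.
For $f=1$ use the run just before block $p_t$, and for $f=2$ use the run just after block $p_{t-1}$.

A pad has length at most $Wg$, and these runs have length $2Wg$, so each run still begins with at least $Wg$ unmatched letters.
There are only two kinds of nonempty gaps in $s$.
The first is the final $1$ of a slot, and the corresponding gap of $x_i$ contains the filler letter just after block $p_t$.
The second is a suffix of $G_{f,t-1}$, and the corresponding gap contains the first $Wg$ letters of the run just before block $p_t$.
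In both cases the gap of $x_i$ is at least as long.
The matching has size
\[
D+W|T_i|+\pad_{\bar f}+\sum_t|\Block_i(\gamma_t)|=D+\ell_i.
\]
By Fact~\ref{fact:ed}, $\ED(s,x_i)\le|x_i|-D-\ell_i=d$.

\paragraph{From a center to a solution.}
Let $s$ be within distance $d$ of all the strings, and apply Lemma~\ref{lem:well}.
Let $\gamma_t$ be the symbol of phase $t$, so $\lab(\gamma_t)=\theta_t$.
Fix $i$, let $f=f(i)$, and let $p_t$ be the block of $x_i$ that is matched entirely into $\tilde Q_t$.
Then $T_i[p_t]=\gamma_t$ and $p_1<\cdots<p_m$.

Put $p_0=0$.
All $W(p_t-p_{t-1})$ synchronizer letters between blocks $p_{t-1}$ and $p_t$ have old partners.
These partners must lie in $\tilde G_{f,t-1}$, which has at most $Wg_{f,t-1}$ old letters.
Hence $p_t-p_{t-1}\le g_{f,t-1}$, and in particular $p_1=1$.
No old $\#_f$ lies in or after $\tilde Q_m$, so no synchronizer follows block $p_m$, and $p_m=|T_i|$.

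Finally, let $c_i'$ be the number of symbols $\gamma_t$ of type $i$.
All $d$ new letters are shared, so
\[
|M_i|=\old_i+d=W|T_i|+\pad_{\bar f}+mE+c_i'+d.
\]
On the other hand, $|M_i|=D+\ell_i=W|T_i|+\pad_{\bar f}+mE+c_i+d$.
Thus $c_i'=c_i$, and $\gamma_1,\ldots,\gamma_m$ is a solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABV15clique}
A.~Abboud, A.~Backurs and V.~Vassilevska Williams.
If the current clique algorithms are optimal, so is Valiant's parser.
In \emph{FOCS}, 2015.

\bibitem{ABV15}
A.~Abboud, A.~Backurs and V.~Vassilevska Williams.
Tight hardness results for LCS and other sequence similarity measures.
In \emph{FOCS}, pages 59--78, 2015.

\bibitem{ABHS22}
A.~Abboud, K.~Bringmann, D.~Hermelin and D.~Shabtay.
SETH-based lower bounds for Subset Sum and Bicriteria Path.
\emph{ACM Transactions on Algorithms}, 18(1):6:1--6:22, 2022.

\bibitem{AHVW16}
A.~Abboud, T.~D.~Hansen, V.~Vassilevska Williams and R.~Williams.
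Simulating branching programs with edit distance and friends, or: a polylog shaved is a lower bound made.
In \emph{STOC}, 2016.

\bibitem{Behrend46}
F.~A.~Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proceedings of the National Academy of Sciences}, 32(12):331--332, 1946.

\bibitem{BFGK24}
I.~Boneh, D.~Fried, S.~Golan and M.~Kraus.
Hairpin completion distance lower bound.
In \emph{CPM}, 2024.

\bibitem{BK15}
K.~Bringmann and M.~K\"unnemann.
Quadratic conditional lower bounds for string problems and dynamic time warping.
In \emph{FOCS}, pages 79--97, 2015.

\bibitem{Fischer26}
N.~Fischer.
The Hyperclique Hypothesis is false.
arXiv:2611.03880, 2026.

\bibitem{GKLS22}
A.~Ganesh, T.~Kociumaka, A.~Lincoln and B.~Saha.
How compression and approximation affect efficiency in string distance measures.
In \emph{SODA}, 2022. arXiv:2112.05836.

\bibitem{HC00}
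C.~de la Higuera and F.~Casacuberta.
Topology of strings: median string is NP-complete.
\emph{Theoretical Computer Science}, 230:39--48, 2000.

\bibitem{HBGT20}
G.~Hoppenworth, J.~W.~Bentley, D.~Gibney and S.~V.~Thankachan.
The fine-grained complexity of median and center string problems under edit distance.
In \emph{ESA}, LIPIcs 173, pages 61:1--61:19, 2020.

\bibitem{NP85}
J.~Ne\v{s}et\v{r}il and S.~Poljak.
On the complexity of the subgraph problem.
\emph{Commentationes Mathematicae Universitatis Carolinae}, 26(2):415--419, 1985.

\bibitem{NR05}
F.~Nicolas and E.~Rivals.
Hardness results for the center and median string problems under the weighted and unweighted edit distances.
\emph{Journal of Discrete Algorithms}, 3:390--415, 2005.

\bibitem{Ope26}
OpenAI.
The Exponential Time Hypothesis is false.
Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem{Sankoff75}
D.~Sankoff.
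Minimal mutation trees of sequences.
\emph{SIAM Journal on Applied Mathematics}, 28(1):35--42, 1975.

\end{thebibliography}

\appendix

\section{Reduction to Guided Subsequence}\label{app:registers}

To prove Lemma~\ref{lem:gs}, we describe Guided Subsequence instances as programs for a simple machine.

\begin{definition}[Register Program]\label{def:register}
A \emph{register program} has integer \emph{registers} $o_1,\ldots,o_h$ and $h$ \emph{counters}, all initially zero, and a step bound $\Delta\ge1$.
It is a list of instructions of two kinds.
\begin{itemize}
\item The instruction $\shift(f)$ adds to each register $o_i$ with $f(i)=f$ an integer in $[-\Delta..\Delta]$. These integers are chosen nondeterministically and independently.
\item A \emph{test} is a function $\varphi\colon\mathbb Z_M^h\to[0..h]\cup\{\bot\}$, where $M$ is the \emph{modulus} of the test. It is evaluated on the registers modulo $M$. The outcome $\bot$ aborts the run, an outcome $j\ge1$ increments counter $j$, and the outcome $0$ has no effect.
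\end{itemize}
The program has at least one test, and it has nonnegative targets $c_1,\ldots,c_h$ whose sum is at most the number of instructions.
It \emph{accepts} if some run ends with all registers zero and with counter $j$ equal to $c_j$ for every $j$.
\end{definition}

\begin{lemma}\label{lem:register}
Consider a register program with $\ell$ instructions in which $\Delta$, every modulus and the number of distinct tests are at most $\Xi$.
In $O(\ell\,\Xi^{8h+6})$ time one can construct a Guided Subsequence instance of size $O(\ell\,\Xi^{8h+6})$ that has a solution if and only if the program accepts.
\end{lemma}
\begin{proof}
Each text has a \emph{nominal position} $\bar p_i$, which starts at $0$.
The instruction $\shift(f(i))$ increases it by $\Delta+1$, and every other instruction increases it by $1$.
Nominal positions do not depend on the run.
Let $n_i$ be the final value of $\bar p_i$.

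\paragraph{Symbols.}
There is a \emph{data symbol} $(\varphi,\alpha,\rho)$ for each test $\varphi$, with modulus $M$, and each $\alpha,\rho\in\mathbb Z_M^h$.
Its label is $(\varphi,\alpha)$.
Its type is $\varphi(\rho)$, or $0$ if $\varphi(\rho)=\bot$.
There are also a \emph{marker} and a \emph{blank}, both of type $0$ and each with a label of its own.
Let $q_0$ be the number of data symbols and $q=q_0+2$, and number the symbols and the labels within $[q]$.

\paragraph{Texts.}
The text $T_i$ has markers numbered $0,\ldots,n_i$, and between markers $p$ and $p+1$ it has \emph{cell} $p$.
A cell has $q_0$ positions, one for each data symbol.
In cell $p$, the position of $(\varphi,\alpha,\rho)$ holds this symbol if $\varphi(\rho)\ne\bot$ and $p\equiv\alpha_i+\rho_i\pmod M$.
Otherwise it holds the blank.

\paragraph{Guide.}
The guide starts with the marker label, and each instruction extends it.
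\begin{itemize}
\item For $\shift(f)$, append the marker label. The jump to it is bounded by $(2\Delta+1)(q_0+1)$ for family $f$, and by $q_0+1$ for the other family.
\item For a test $\varphi$, append the label $(\varphi,\alpha)$, where $\alpha$ is the vector of current nominal positions modulo $M$. Then append the marker label. Both jumps are bounded by $q_0$ for both families.
\end{itemize}
The targets are those of the program.

\paragraph{Equivalence.}
Between instructions, a solution is at some marker $p_i$ of each text $T_i$.
Interpret $p_i-\bar p_i$ as the value of $o_i$.
In $\shift(f)$, a text of family $f$ advances by any number of markers in $[2\Delta+1]$, so its register changes by any integer in $[-\Delta..\Delta]$.
A text of the other family advances by exactly one marker, and its register is unchanged.

In a test, the jump bounds force $T_i$ to use a position of cell $p_i$ and then marker $p_i+1$, so no register changes.
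A symbol $(\varphi,\alpha,\rho)$ with the required label occurs in all $h$ cells exactly when $\rho_i\equiv o_i\pmod M$ for all $i$ and $\varphi(\rho)\ne\bot$.
Its type is then the outcome of the test.
Lastly, $T_i$ ends at its last marker exactly when $o_i$ ends at zero.

So every solution gives an accepting run.
Conversely, in an accepting run the values $\bar p_i+o_i$ increase strictly from $0$ to $n_i$.
They therefore stay within the texts and give a solution.

For the size, we have $q=O(\Xi^{2h+1})$, $g=O(\Xi q)$, $m=O(\ell)$ and $|T_i|=O(\ell\,\Xi q)$.
Hence $\|\mathcal I\|=O(\ell\,\Xi^2q^4)=O(\ell\,\Xi^{8h+6})$, and the construction takes no more time than this.
\end{proof}

\section{Simulating Branching Programs and Cliques}\label{app:simulation}

For both problems of Lemma~\ref{lem:gs}, we construct a register program with $\ell=O(N^{\kappa+3})$ and $\Xi=O(N^5)$.
Lemma~\ref{lem:register} then gives size and time $O(N^{\kappa+40h+33})$, as required.
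We assume $N\ge2$.

\subsection{Storing an Assignment}

By Bertrand's postulate, there are primes $\pi_l\in(2^{l-1}N,\,2^lN]$ for $l\in[\kappa]$.
Let $\Pi=\prod_l\pi_l=O(N^\kappa)$, $\Delta=N^3$ and $B=3\Delta$.
Write each register as
\[
o_i=Bz_i+w_i,\qquad 0\le w_i<B.
\]
A test with modulus $B$ can read all the $w_i$.
With modulus $B\pi_l$ it can also read each $z_i\bmod\pi_l$, and with modulus $B\pi_l\pi_{l'}$ it can read two such residues.
To \emph{require} a condition is to run a test whose outcome is $0$ if the condition holds and $\bot$ otherwise.

Let $\guess(f)$ consist of $\shift(f)$ followed by the requirement that $w_i<\Delta$ for all $i$.

\begin{observation}\label{obs:guess}
Suppose that $w_i<\Delta$ for all $i$.
Then $\guess(f)$ sets the $w_i$ of family $f$ to arbitrary values in $[0..\Delta-1]$.
It changes no $z_i$ and no other $w_i$.
\end{observation}
\begin{proof}
After the shift, $o_i\in[Bz_i-\Delta..Bz_i+2\Delta-1]$.
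The values in this range whose residue is below $\Delta$ are exactly $[Bz_i..Bz_i+\Delta-1]$, and the shift can reach all of them.
\end{proof}

Every program below begins with \textsc{Load}, which repeats the pair $\shift(1),\shift(2)$ for $3\Pi$ rounds and then requires that all $w_i$ are zero.
This can produce any $z_1,\ldots,z_h\in[0..\Pi-1]$.
Every program ends with \textsc{Unload}, which repeats the same pair for $6\Pi$ rounds.
This can reset any register values in $[0..2B\Pi]$ to zero.

We name the $2h\kappa$ variables of an oblivious program $X_{i,l}$ and $Y_{i,l}$, for $i\in[h]$ and $l\in[\kappa]$.
The value of $X_{i,l}$ is stored as $z_i\bmod\pi_l$.
By the Chinese remainder theorem, \textsc{Load} can store any assignment to these variables.
The value of $Y_{j,l}$ is guessed afresh whenever it is queried, and counter $j$ checks that all the guesses agree.

\subsection{Simulating an Oblivious Program}

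The routine \textsc{Simulate} keeps the current state in $w_2$.
It first runs $\guess(2)$ and requires that $w_2$ is the start state.
For each layer $t$ it then does the following.
\begin{enumerate}
\item Run $\guess(1)$, and read $w_1$ in base $N$ as a triple $(a,\xi,b)$. Require that $a=w_2$ and $(a,\xi,b)\in\mathcal R_t$.
\item If the layer queries $X_{i,l}$, require that $\xi=z_i\bmod\pi_l$.
\item If the layer queries $Y_{j,l}$, add the number $F_t(\xi)$, defined below, to counter $j$.
\item Run $\guess(2)$ and require that $w_2=b$.
\end{enumerate}
At the end it requires that $w_2$ is the accepting state.
By Observation~\ref{obs:guess}, no $z_i$ changes during the routine.

Let $L\le N^{1/(\kappa+2)}$ be the total number of simulated layers.
Let $\beta=LN$, and let $H$ be the smallest power of two exceeding $2L\beta^\kappa N^2$.
Suppose that $Y_{j,l}$ is queried by layers $t_1<\cdots<t_r$.
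Set $\eta_{t_1}=1-r$ and $\eta_{t_2}=\cdots=\eta_{t_r}=1$, and for these layers define
\[
F_t(\xi)=H+\eta_t\bigl(\beta^{l-1}\xi+\beta^\kappa\xi^2\bigr).
\]
Then $0<F_t(\xi)<2H$.
To add this number, for each $e\in[0..\log_2H]$ we run $2^e$ copies of one test.
Its outcome is $j$ if bit $e$ of $F_t(\xi)$ is set, and $0$ otherwise.
The target $c_j$ is $H$ times the number of layers that query one of $Y_{j,1},\ldots,Y_{j,\kappa}$.

\begin{lemma}[Consistent Guesses]\label{lem:consistent}
Counter $j$ ends at $c_j$ if and only if, for every $l\in[\kappa]$, all layers that query $Y_{j,l}$ guess the same value.
\end{lemma}
\begin{proof}
Let $\xi_{l,1},\xi_{l,2},\ldots$ be the values guessed for $Y_{j,l}$, in order.
The final value of the counter minus $c_j$ is
\[
\sum_{l=1}^\kappa\beta^{l-1}S_l+\beta^\kappa S,
\qquad\text{where}\quad
S_l=\sum_a(\xi_{l,a}-\xi_{l,1})\quad\text{and}\quad S=\sum_{l,a}(\xi_{l,a}^2-\xi_{l,1}^2).
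\]
This vanishes if the guesses agree.
Conversely, suppose that it vanishes.
Since $|S_l|<\beta$, reducing modulo $\beta$ repeatedly shows that $S_1=\cdots=S_\kappa=0$, and hence $S=0$.
As all $S_l$ are zero, $S=\sum_{l,a}(\xi_{l,a}-\xi_{l,1})^2$.
So the guesses agree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gs}, part 1]
The register program is \textsc{Load}, \textsc{Simulate}, \textsc{Unload}.
A satisfying assignment gives an accepting run.
Conversely, in an accepting run each variable has the same value in all layers that query it.
For $X_{i,l}$ this holds because $z_i$ is constant during \textsc{Simulate}, and for $Y_{j,l}$ it holds by Lemma~\ref{lem:consistent}.
The successive values of $w_2$ then show that this assignment satisfies the oblivious program.

The number of instructions is $O(\Pi+LH)=O(L^{\kappa+2}N^{\kappa+2})=O(N^{\kappa+3})$.
There are $O(L\log H)=O(N\log N)$ distinct tests, and their moduli are $O(N^4)$.
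\end{proof}

\subsection{Detecting a Clique}

Let the graph have vertex set $[0..N-1]$ and no loops.
Consider the oblivious program that checks whether its $2h\kappa$ variables are pairwise adjacent.
It has two layers for each pair of variables.
The first copies one variable into the state, and the second returns to state $0$ if the other variable is adjacent to it.

We simulate this program twice, and change $z_1$ in between.
The old and the new value of $z_1$ each encode $\kappa$ vertices, and we must check that these two groups are adjacent to each other.
No register can hold both values.
However, if $z_1$ starts to grow at time $\tau$, then at that moment its final value is determined by $\tau$ and its current value.

The routine \textsc{Turn} keeps a flag in $w_2$.
It first runs $\guess(2)$ and requires that $w_2=0$.
For $\tau=0,\ldots,\Pi-1$ it then does the following.
\begin{enumerate}
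\item Run $\guess(1)$ and require that $(w_2,w_1)\in\{(0,0),(0,1),(1,1)\}$.
\item For each $l,l'\in[\kappa]$, require that if $(w_2,w_1)=(0,1)$, then $z_1\bmod\pi_l$ and $(z_1-\tau)\bmod\pi_{l'}$ are adjacent vertices.
\item Run $\guess(2)$ and require that $w_2=w_1$.
\item For $a=1,2,3$, run $\shift(1)$ and require that $o_1\equiv w_2(1+a\Delta)\pmod B$.
\end{enumerate}
At the end it requires that $w_2=1$.

\begin{lemma}[Turn]\label{lem:turn}
Start \textsc{Turn} with $z_1=z$ and with $w_i<\Delta$ for all $i$.
It can finish with $z_1=z'$ if and only if $z'-z\in[\Pi]$ and, for all $l,l'\in[\kappa]$, the numbers $z\bmod\pi_l$ and $z'\bmod\pi_{l'}$ are adjacent vertices.
It changes no other $z_i$, and it ends with $w_i<\Delta$ for all $i$.
\end{lemma}
\begin{proof}
Step 4 starts with $w_1=w_2\in\{0,1\}$.
The integers in $[-\Delta..\Delta]$ are distinct modulo $B$, so each of its three shifts must add exactly $w_2\Delta$.
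Thus step 4 adds $w_2$ to $z_1$ and restores $w_1$.
By Observation~\ref{obs:guess}, the other steps change no $z_i$.

The flag starts at $0$, ends at $1$ and never decreases.
So it switches in exactly one iteration $\tau$, which the run is free to choose.
Step 2 of this iteration sees $z_1=z$, and in all other iterations step 2 imposes no condition.
The final value is $z'=z+\Pi-\tau$.
Since $z'\equiv z-\tau$ modulo every $\pi_{l'}$, step 2 checks exactly the stated adjacencies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gs}, part 2]
The register program is \textsc{Load}, \textsc{Simulate}, \textsc{Turn}, \textsc{Simulate}, \textsc{Unload}.
We number the layers of the two simulations consecutively, and define $F_t$ and the targets for this combined sequence.
Its length $L$ is a constant, so adding a constant number of isolated vertices ensures $L\le N^{1/(\kappa+2)}$.

Consider an accepting run.
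By Lemmas~\ref{lem:consistent} and~\ref{lem:turn}, the two simulations use the same values for the $(2h-1)\kappa$ variables other than $X_{1,1},\ldots,X_{1,\kappa}$.
Each simulation shows that these common vertices form a clique together with its own $\kappa$ values of the $X_{1,l}$.
By Lemma~\ref{lem:turn}, the two groups of $\kappa$ vertices are also adjacent to each other.
This gives a clique of size $(2h+1)\kappa$.

Conversely, split such a clique into $2h+1$ groups of $\kappa$ vertices.
Load $h$ groups into $z_1,\ldots,z_h\in[0..\Pi-1]$, and guess $h$ further groups as the values of the $Y_{j,l}$.
By the Chinese remainder theorem, some $z'\in[z_1+1..z_1+\Pi]$ encodes the last group, and \textsc{Turn} can reach it.
All the requirements are met.
The registers then lie in $[0..2B\Pi]$, so \textsc{Unload} can reset them.

The routine \textsc{Turn} has $O(\Pi)$ instructions.
Each test in step 2 depends on $\tau$ only through $\tau\bmod\pi_{l'}$, so the routine has $O(N)$ distinct tests, and their moduli are $O(N^5)$.
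The rest of the program is bounded as in part 1.
\end{proof}

\section{The Upper Bound}\label{app:upper}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
A \emph{column} is a tuple $(a_1,\ldots,a_k;b)$ of letters and spaces such that some $a_i$ is a letter and $b\in\{a_1,\ldots,a_k\}$.
Its cost in row $i$ is $\ind{a_i\ne b}$.
Suppose that a sequence of columns spells $x_i$ in row $i$ for every $i$, ignoring spaces, and that its entries $b$ spell $s$.
Then $\ED(s,x_i)$ is at most the total cost in row $i$.

Conversely, given any string $s$, merge optimal alignments of $s$ with the $x_i$.
Use one tuple for each letter of $s$, and one tuple for each letter of each $x_i$ that is aligned with no letter of $s$.
Delete the tuples in which every $a_i$ is a space, and replace $b$ by $a_1$ whenever $b\notin\{a_1,\ldots,a_k\}$.
No cost increases, so we obtain a sequence of columns whose cost in row $i$ is at most $\ED(s,x_i)$.
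Hence the radius is the minimum, over such sequences, of the largest row cost.
It is at most $n$, as the empty string shows.

For all prefix lengths $p_1,\ldots,p_k$ and all $d_1,\ldots,d_{k-1}\in[0..n]$, compute the least cost in row $k$ of a sequence of columns that spells these prefixes and has cost exactly $d_i$ in each row $i<k$.
There are $O(n^{2k-1})$ entries, and each is determined by at most $k2^k$ choices of the last column.
Among the entries with $p_i=|x_i|$ for all $i$, choose one that minimizes the maximum of its value and $d_1,\ldots,d_{k-1}$.
This minimum is the radius, and tracing back the columns gives a center.
\end{proof}

\end{document}
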